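\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\numberwithin{equation}{section}

\newcommand{\fl}{{\rm Fl}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bp}{\mathbb{P}^2_k}
\newcommand{\bpd}{{\mathbb{P}^2_k}^\vee}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\newcommand{\wK}{\widetilde K}

\begin{document}

\title{Reconstructing all but finitely many smooth plane quartics\\ from their inflection lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pacini and Testa proved that a general plane quartic is determined by its scheme of inflection lines, in characteristic coprime with $6$. We prove that this holds for every smooth plane quartic, with finitely many exceptions up to projective equivalence. In characteristic $0$, the lines and their multiplicities suffice.
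\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic coprime with $6$. The inflection lines of a smooth quartic $C\subset\bp$ form a subscheme $\fl(C)$ of length $24$ of the dual plane. Pacini and Testa \cite[Theorem~4.9]{PT3} showed that the map $\F\colon C\mapsto\fl(C)$ is birational onto its image. Their theorem allows reconstruction to fail along a hypersurface in the six-dimensional moduli space of quartics. This raises the following question.
\begin{equation}\label{eq:que}\tag{$\mathscr{E}$}
\text{\emph{How many smooth plane quartics are not determined by their inflection lines?}}
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that there are only \emph{finitely many}, up to projective equivalence. Every other smooth quartic $C$ is the only quartic, smooth or singular, admitting $\fl(C)$ as a configuration of inflection lines. Moreover, $\F$ is unramified at all smooth quartics. In characteristic $0$, finiteness persists if we remember only the lines and their multiplicities (Corollary~\ref{cor:cycle}).

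The bound on the dimension of the exceptional locus is optimal: Example~\ref{exa:ciani} shows that the locus is non-empty if the characteristic is not $11$. We do not determine the complete list of exceptions. We do show that any further pair of smooth complex quartics with the same inflection scheme has potentially good reduction away from $6$ (Corollary~\ref{cor:arith}).

\subsubsection*{Previous work}
For bitangents, reconstruction is due to Caporaso and Sernesi \cite{CS} for general quartics and to Lehavi \cite{L} for all smooth quartics. The problem for inflection lines was posed in \cite{PT1}, where it is solved for cubics, and for general quartics when one inflection point is also given. In characteristic $0$, smooth quartics with at least $8$ hyperinflection lines are reconstructed in \cite{PT2}. The work closest to ours is \cite{PT3}. We take from it the description of $\fl(C)$ by two classical contravariants $H$ and $K$, and the facts listed in Section~\ref{sec:contra}. The contravariant $H$ alone does not suffice, since it defines a map of degree $15$ \cite{PT4}.

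\subsubsection*{Methods}
Call two distinct smooth quartics \emph{twins} if they have the same inflection scheme. The degeneration arguments of \cite{CS,PT1,PT3} reconstruct one special curve and then deform it. We use instead that the moduli space of smooth plane quartics is affine. A family of twins with varying moduli must reach the boundary, and we rule out every way in which it could do so. There are three steps.
\begin{enumerate}
\item A study of limits of dual curves shows that neither twin tends to a double conic, and that in a common system of coordinates both have limits with the same finite inflection scheme.
\item Near a singular point, the equations expressing that two inflection schemes agree become triangular. With two exceptions, they force the twins to coincide.
\item The exceptions are a union of four lines and a pair of nodal curves in characteristics $5$ and $19$. We treat them by examining how the nodes are smoothed.
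\end{enumerate}
No computer calculation is used.

\subsubsection*{Outline}
Section~\ref{sec:contra} contains the notation and the results on smooth quartics. In Section~\ref{sec:sing} we compute with singular quartics. In Section~\ref{sec:deg} we study twins over a valued field. In Section~\ref{sec:main} we answer Question~\eqref{eq:que}.

\section{Contravariants and inflection schemes}\label{sec:contra}

The invariants of a binary quartic $f=\sum f_iy^{4-i}z^i$ are
\[
S=12f_0f_4-3f_1f_3+f_2^2,\qquad T=6f_2S-8f_2^3+27(f_1f_2f_3-f_0f_3^2-f_1^2f_4).
\]
Their derivatives in the direction of $\varphi=\sum\varphi_iy^{4-i}z^i$ are
\begin{equation}\label{e:diff}
\begin{aligned}
dS={}&12(f_0\varphi_4+f_4\varphi_0)-3(f_1\varphi_3+f_3\varphi_1)+2f_2\varphi_2,\\
dT={}&(72f_2f_4-27f_3^2)\varphi_0+(9f_2f_3-54f_1f_4)\varphi_1+(72f_0f_4+9f_1f_3-6f_2^2)\varphi_2\\
&+(9f_1f_2-54f_0f_3)\varphi_3+(72f_0f_2-27f_1^2)\varphi_4.
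\end{aligned}
\end{equation}
Let $u,v,w$ be dual to $x,y,z$. The contravariants of a ternary quartic $q$ are the forms $H(q)$ and $K(q)$ in $u,v,w$, of degrees $4$ and $6$, defined by
\[
H(q)(1,v,w)=S\bigl(q(-vy-wz,y,z)\bigr),\qquad K(q)(1,v,w)=T\bigl(q(-vy-wz,y,z)\bigr).
\]
We write $\bil q\delta$ and $dK_q(\delta)$ for their derivatives in the direction of a quartic $\delta$, so that $H(q+\delta)=H(q)+\bil q\delta+H(\delta)$. All coefficients of these derivatives quoted below are read off from~\eqref{e:diff}.

The ideal $I(q)=(H(q),K(q))$ defines the \emph{inflection scheme} $\fl(C)$ of the curve $C\colon q=0$. If $C$ is smooth, then the zero set of $\Delta(q)=4H(q)^3-K(q)^2$ is its dual curve. As in \cite{PT3}, a point $W$ of ${\rm Hilb}_{24}(\bpd)$ is a \emph{configuration of inflection lines} of a quartic $D$ if $(D,W)$ lies in the closure of the graph of $\F$.

A quartic is \emph{admissible} if it is reduced and has no point of multiplicity at least $3$. A non-zero form is a \emph{cone} if it is a polynomial in two linear forms. Every factor of a cone is a cone. We use the following results of \cite{PT3}.
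\begin{enumerate}
\item[(P1)] The points of $\fl(C)$ are the lines having contact at least $3$ with $C$ at some point. If $q$ is admissible, then $H(q)$ and $K(q)$ are coprime (Remark~1.7 and Lemma~2.3).
\item[(P2)] If $q\ne0$ and $H(q)=0$, then $C$ consists of four distinct concurrent lines or contains a triple line (Proposition~2.5).
\item[(P3)] A line with contact $3$ or $4$ at a smooth point of an admissible quartic has multiplicity $1$ or $2$, respectively, in $\fl(C)$. It is a smooth point of $H(q)=0$ (Lemma~3.2 and its proof). In the second case it is called a \emph{hyperinflection line}.
\item[(P4)] At most $8$ inflection lines of a smooth quartic, counted with multiplicity, are concurrent (Proposition~3.6).
\item[(P5)] If $C$ is smooth and $\fl(C)$ is a configuration of inflection lines of a singular quartic $D$, then $D$ contains a triple line, and this line is a singular point of $H(q)=0$ (Propositions~3.8 and~3.10).
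\end{enumerate}

For $P\in\bp$, let $\Lambda_P$ be the line of $\bpd$ dual to $P$, or an equation of that line. Take $P=[1,0,0]$, so that $\Lambda_P=u$, and write $q=\sum x^{4-i}q_i(y,z)$. Then
\begin{equation}\label{e:pencil}
H(q)(0,v,w)=S(q_0,\dots,q_4),\qquad K(q)(0,v,w)=T(q_0,\dots,q_4),\qquad\text{where }(y,z)=(-w,v).
\end{equation}
If $P$ is singular on $C$, these restrictions are $q_2^2$ and $-2q_2^3$. If $P$ has multiplicity at least $3$, the definitions show that $\Lambda_P^2$ divides $H(q)$ and $K(q)$. A non-admissible quartic either has such a point or is a double smooth conic. In both cases $\fl(C)$ is infinite.

\begin{Lem}\label{lem:divides}
If $H(q)$ is non-zero and divides $K(q)$, then $C$ is a double smooth conic or $H(q)$ is a cone.
\end{Lem}

\begin{proof}
Suppose that $C$ is not a double smooth conic. It contains no triple line, since $H(q)\neq0$, so it has finitely many points of multiplicity at least $3$. Only finitely many inflection lines avoid these points: such a line is a component, a tangent at a double point, or a flex tangent of a component of degree at least $2$, and flexes are finite in number because the characteristic is $0$ or exceeds the degree. Since $\fl(C)$ is the curve $H(q)=0$, every irreducible factor of $H(q)$ is therefore a $\Lambda_P$ with $P$ of multiplicity at least $3$. Each occurs at least twice, so there are at most two.
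\end{proof}

\begin{Lem}\label{lem:cone}
If $q$ is smooth and $H(q)$ is a cone, then $q$ is projectively equivalent to $x^4+y^4+yz^3$. In this case $H(q)=0$ consists of four distinct lines, whose common point is not in $\fl(C)$.
\end{Lem}

\begin{proof}
Let $[1,0,0]$ be a vertex of the cone. By (P3), it is not in $\fl(C)$. Thus $S(q_4)=0\ne T(q_4)$, and we may take $q_4=y^4+yz^3$. At this form, $dS=12\varphi_4-3\varphi_1$. The polynomial $H(q)(1,v,w)$ has no terms of degree less than $4$. The vanishing of its linear terms says that $q_3$ is a combination of $\partial_yq_4$ and $\partial_zq_4$. Adding multiples of $x$ to $y$ and $z$, we arrange that $q_3=0$. The quadratic terms then give $q_2=0$, and the cubic terms give $q_1=0$. Finally, $H(x^4+q_4)=12q_4(-w,v)$.
\end{proof}

\begin{Def}
A quartic form $\delta$ is \emph{invisible at $q$} if $\bil q\delta=0$ and $dK_q(\delta)\in I(q)$.
\end{Def}

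For admissible $q$, the kernel of the differential of $\F$ consists of the classes modulo $q$ of the forms $\delta$ with $\bil q\delta,dK_q(\delta)\in I(q)$. Since $\bil qq=2H(q)$, each such class has a unique invisible representative. The next result extends \cite[Lemma~4.8]{PT3} to all smooth quartics.

\begin{Prop}\label{prop:unram}
The map $\F$ is unramified at every smooth quartic.
\end{Prop}

\begin{proof}
Let $\delta$ be invisible at $q$, and let $x=0$ be an inflection line with contact point $[0,0,1]$. Let $f,\varphi$ be the restrictions of $q,\delta$ to this line, so that $f_2=f_3=f_4=0$. If $f_1\ne0$, then $dT=dS=0$ gives $\varphi_4=\varphi_3=0$. If $f_1=0$, then $dS=0$ gives $\varphi_4=0$. In this case, at $(1,v,0)$ both $H(q)$ and $K(q)$ are $O(v^2)$, while $dK_q(\delta)=54\alpha f_0\varphi_3v+O(v^2)$, where $\alpha\ne0$ is the coefficient of $xz^3$ in $q$. Again $\varphi_3=0$.

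So $\delta$ vanishes on $C$ to order at least $2$ at each of at least $12$ inflection points. By B\'ezout's theorem, $\delta$ is a multiple of $q$, and hence $\delta=0$.
\end{proof}

Twins $C,C'$ have equations $q,q'$ such that
\begin{equation}\label{e:twin}
H(q')=H(q),\qquad K(q')=\lambda K(q)+QH(q),
\end{equation}
with $\lambda\ne0$ and $Q$ a quadratic form. We always choose equations in this way. The constant $\lambda$ is unchanged by a change of coordinates and by a common rescaling of $q$ and $q'$. It is inverted when the twins are exchanged.

\begin{Exa}\label{exa:ciani}
The quartic forms invariant under permutations and sign changes of the variables make up Ciani's pencil
\[
C_a\colon\quad x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)=0.
\]
Its smooth members are those with $a\ne-1,\pm2,\infty$. We shall need to know the twins in this pencil. The contravariants are polynomials in the elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$ of $u^2,v^2,w^2$. Evaluating at $(1,v,0)$ and $(1,1,1)$ gives
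\[
H=(a^2+12)\sigma_1^2+12(a-2)\sigma_2,\qquad K-6a\sigma_1H=-8a^3\sigma_1^3+108(a+1)(a-2)^2\sigma_3.
\]
Put $b=a-2$ and $b'=a'-2$. Two distinct smooth members $C_a,C_{a'}$ have proportional $H$ if and only if $bb'=16$. They are then twins if and only if $(b+2)^3/(b^2(b+3))$ is unchanged by $b\mapsto16/b$, that is,
\[
0=b^2(b+3)(b+8)^3-32(3b+16)(b+2)^3=(b-4)(b+4)^3(b^2+19b+16).
\]
The roots $b=\pm4$ give $b=b'$. So the only possible twins in the pencil correspond to the two roots of $a^2+15a-18$. We call these curves the \emph{Ciani pair}. This polynomial has discriminant $297$, and its values at $-1,2,-2$ are $-32,16,-44$. Hence the two curves are smooth and distinct unless the characteristic is $11$.
\end{Exa}

\section{Inflection schemes of singular quartics}\label{sec:sing}

A quartic is \emph{polystable} if it is semistable for $SL_3$ and its orbit is closed in the semistable locus. By \cite[Chapter~4, \S2]{MFK}, there are two kinds. The stable quartics are the reduced ones with only nodes and ordinary cusps. The others are projectively equivalent to
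\begin{equation}\label{e:tac}
q=x^2z^2+Bxy^2z+Ay^4,\qquad(A,B)\ne(0,0).
\end{equation}
The curve~\eqref{e:tac} is a double smooth conic if $B^2=4A$, and is admissible otherwise.

Let $P=[1,0,0]$ be a node or an ordinary cusp of $C$. After a change of coordinates, we have respectively
\begin{align}
q&=x^2yz+x(\alpha y^3+\beta z^3)+g(y,z),\label{e:node}\\
q&=x^2y^2+xz^3+g(y,z),\label{e:cusp}
\end{align}
where $g=\sum g_iy^{4-i}z^i$. Then $H=S(f_0,\dots,f_4)$ and $K=T(f_0,\dots,f_4)$ for the following quadratic forms $f_i$.
\[
\begin{array}{|c|ccccc|}\hline
&f_0&f_1&f_2&f_3&f_4\\\hline
\text{node}&g_0u^2-\alpha uv&g_1u^2-\alpha uw+v^2&g_2u^2+2vw&g_3u^2-\beta uv+w^2&g_4u^2-\beta uw\\
\text{cusp}&g_0u^2+v^2&g_1u^2+2vw&g_2u^2+w^2&g_3u^2-uv&g_4u^2-uw\\\hline
\end{array}
\]
We put $\wK=K-6f_2H$. In characteristic $0$, the multiplicities in the next lemma go back to \cite[Proposition~2.10]{PT1}.

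\begin{Lem}\label{lem:mult}
Let $C$ be admissible. Let $\ell$ be a tangent line at a singular point $P$, and let $m$ be its multiplicity in $\fl(C)$.
\begin{enumerate}
\item If $P$ is a node and $\ell\not\subset C$, then $m\in\{3,4\}$ is the contact of $\ell$ with $C$ at $P$.
\item If $C$ is stable and $\ell\subset C$, then $m=6$.
\item If $P$ is an ordinary cusp, then $m=8$.
\item If $P$ is neither a node nor an ordinary cusp, then $m\ge12$.
\end{enumerate}
In case (1) with $m=3$, and in case (3), the line $\Lambda_P$ is the unique line through $\ell$ meeting $\fl(C)$ at $\ell$ with maximal length. In case (1) with $m=4$, the quadratic parts of $H$ and $K$ at $\ell$ span a pencil containing $\Lambda_P^2$.
\end{Lem}

\begin{proof}
Take $\ell=[0,1,0]$ and set $v=1$. Give $w$ weight $1$ and $u$ the weight $n$ shown below. The terms of lowest weight are as follows.
\[
\begin{array}{|l|c|c|c|}\hline
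&n&H&\wK\\\hline
\text{node, }\beta\ne0&2&w^2+3\beta u&-10w^3-27\beta uw\\
\text{node, }\beta=0\ne g_4&1&w^2-3g_3u^2&-27g_4u^2\\
\text{node, }\beta=g_4=0&1&w^2-3g_3u^2&-10w^3+54g_3u^2w\\
\text{cusp}&3&w^4-6uw&-27u^2+54uw^3-8w^6\\\hline
\end{array}
\]
In the third row, stability means that $\ell$ meets the residual cubic in distinct points, so $g_3\ne0$. In every row the two forms are coprime. Hence $m$ is the product of their weights divided by $n$. The assertions about $\Lambda_P=u$ also follow from the table.

In case (4) we may write $q=x^2y^2+\gamma xyz^2+g$. With $n=2$, each $f_i$ then has weight at least $i$. Thus $m\ge4\cdot6/2$.
\end{proof}

\begin{Lem}\label{lem:tac}
Let $q$ be as in~\eqref{e:tac}. If $B^2=4A$, then $\bil q-$ is injective. If $B^2\ne4A$, then no non-zero form is invisible at $q$, and $\fl(C)$ consists of $[1,0,0]$ and $[0,0,1]$, each with multiplicity $12$.
\end{Lem}

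\begin{proof}
Set $v=1$, $s=uw$ and substitute $y=-ux-wz$. The coefficients of the resulting quartic in $x,z$ are
\[
Au^4,\quad u^2(4As+B),\quad 6As^2+2Bs+1,\quad w^2(4As+B),\quad Aw^4.
\]
From them we obtain
\begin{equation}\label{e:Htac}
H(Dx^2z^2+Bxy^2z+Ay^4)=D^2v^4+4BDuv^2w+(B^2+12AD)u^2w^2
\end{equation}
and
\begin{align*}
\bil q{ax^2yz+bxy^3}&=-2av^3w-(Ba+6b)uvw^2,&\bil q{x^3y}&=3Bvw^3,\\
\bil q{ax^3z+bx^2y^2}&=(2b-3Ba)v^2w^2-(12Aa+2Bb)uw^3,&\bil q{x^4}&=12Aw^4.
\end{align*}
Grade quartics by the weight $\deg_x-\deg_z$, and forms in $u,v,w$ by $\deg_w-\deg_u$. The maps $\bil q-$ and $dK_q$ preserve weights, and by symmetry it is enough to consider weights $\ge0$. In weight $0$, the map $\bil q-$ is injective by~\eqref{e:Htac}. In positive weights, it has a kernel only in the following cases.
\[
\begin{array}{|c|c|c|}\hline
&\text{generator }\delta\text{ of the kernel}&dK_q(\delta)\\\hline
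A=0&x^4&-27B^2v^2w^4\\
B=0&x^3y&-108Auvw^4\\
B^2=-4A&2x^3z+3Bx^2y^2&-108B^3u^2w^4\\\hline
\end{array}
\]
None of these has $B^2=4A$. The ideal $I(q)$ contains no non-zero sextic of weight $3$ or $4$, and its sextics of weight $2$ are the multiples of $w^2H(q)$. So none of these forms is invisible.

If $q$ is admissible, then $\fl(C)$ is supported at fixed points of the torus defining the grading. It misses $[0,1,0]$ by~\eqref{e:Htac}, and it is symmetric in $u$ and $w$.
\end{proof}

\begin{Lem}\label{lem:notcone}
If $q$ is admissible, polystable and singular, then $H(q)$ is not a cone, and the largest multiplicity in $\fl(C)$ lies between $3$ and $12$.
\end{Lem}

\begin{proof}
The multiplicities are given by (P3) and Lemmas~\ref{lem:mult} and~\ref{lem:tac}. For~\eqref{e:tac}, the form~\eqref{e:Htac} has a smooth conic as a factor. For~\eqref{e:cusp}, the initial form $w^4-6uw$ is not a monomial, so $H$ is not a product of linear forms. For~\eqref{e:node}, we have $H\equiv v^2w^2+3u(\beta v^3+\alpha w^3)$ modulo $u^2$. If $H$ were a cone, it would have the form $(v+au)^2(w+bu)^2$, and hence would equal $v^2w^2$. This gives $\alpha=\beta=g_1=g_2=g_3=g_0g_4=0$, and then $C$ has a triple point.
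\end{proof}

The next lemma treats finite and infinitesimal changes of $q$ together.

\begin{Lem}\label{lem:same}
Let $q$ be admissible, of the form~\eqref{e:node} or~\eqref{e:cusp}. Let $\delta\ne0$ have degree at most $1$ in $x$. Let $\iota$ be either $1$ or the generator of the dual numbers over $k$, and suppose that $q'=q+\iota\delta$ satisfies $H(q')=H(q)$ and $K(q')\in I(q)\otimes k[\iota]$. Then $\iota=1$ and, after rescaling the variables,
\begin{equation}\label{e:special}
q=x^2yz+ey^2z^2+y^4+z^4,\qquad q'=x^2yz+ey^2z^2-y^4-z^4,\qquad K(q')\equiv-K(q)\bmod H(q),
\end{equation}
for some $e\in k$.
\end{Lem}

\begin{proof}
Write $\delta=x\sum c_iy^{3-i}z^i+\sum b_iy^{4-i}z^i$. We set $u=1$ and sort the equation $\bil q\delta+\iota H(\delta)=0$ by degree in $v,w$. The polynomial $H(\delta)$ has degree at most $2$.

\emph{The cusp.} The cubic terms are $-6c_3v^2w+4c_2vw^2-2c_1w^3$, so $c_1=c_2=c_3=0$. The quadratic terms are then $12b_4v^2+(9c_0-6b_3)vw+2b_2w^2$, so $b_2=b_4=0$ and $b_3=3c_0/2$. Give $v,w$ the weights $3,2$. Then $K(q')-K(q)$ has weight at most $9$, and its coefficient of $v^3$ is $108\iota c_0$. The terms of highest weight of $H$ and $\wK$ are $w^4-6v^2w$ and $-27v^4+54v^2w^3-8w^6$. They are coprime, of weights $8$ and $12$. Hence $K(q')-K(q)$ is a constant multiple of $H$, and $c_0=0$. The linear terms $3b_1v-12b_0w$ now give $\delta=0$, a contradiction.

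\emph{The node.} The cubic terms are $3c_3v^3-c_2v^2w-c_1vw^2+3c_0w^3$, so all $c_i$ vanish. The quadratic terms are then $-3b_3v^2+4b_2vw-3b_1w^2$, so $\delta=b_0y^4+b_4z^4$. Thus $f_1,f_2,f_3$, and therefore also $f_0f_4$, are the same for $q$ and $q'$. In homogeneous form, we find
\[
K(q')-K(q)=-27\iota R,\qquad\text{where}\qquad R=u^2(b_0f_3^2+b_4f_1^2)=\mu\wK+QH
\]
for some constant $\mu$ and quadratic form $Q$. If $\mu=0$, then $H$ divides $b_0f_3^2+b_4f_1^2$, and setting $u=0$ gives $\delta=0$. So $\mu\ne0$ and $I(q)=(H,R)$. Since $u^2$ divides $R$, both tangents at the node have multiplicity at least $4$. Hence $\alpha=\beta=0$.

Now $H,\wK,R$, and therefore $Q$, are even in $u$. Comparing the coefficients of $u^0$ and $u^2$ gives
\[
Q=\mu(10vw+29g_2u^2),\qquad g_1=g_3=0,\qquad b_0=-27\mu g_0,\qquad b_4=-27\mu g_4.
\]
The coefficients of $u^4$ and $u^6$ give
\begin{equation}\label{e:519}
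20g_0g_4+13g_2^2=0,\qquad g_2(116g_0g_4+7g_2^2)=0.
\end{equation}
If $g_0g_4=0$, then $g_2=0$ and $C$ has a triple point. So $g_0g_4\ne0$. As $f_0f_4$ is unchanged, we get $(1-27\iota\mu)^2=1$. This forces $\iota=1$ and $27\mu=2$, which is~\eqref{e:special}.
\end{proof}

By~\eqref{e:519}, the pair~\eqref{e:special} occurs only in characteristics $5$ and $19$.

We shall use twice the following observation. If a singular stable quartic has no cusp, and all its nodal tangents are components, then it is a union of four lines. Indeed, it contains a line, and every other component meets this line at a node.

\begin{Prop}\label{prop:invis}
Let $q$ be admissible, polystable and singular. Unless $C$ is a union of four lines, no non-zero form is invisible at $q$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:tac}, we may assume that $q$ is~\eqref{e:cusp}, or is~\eqref{e:node} with either $\beta\ne0$ or $\alpha=\beta=0\ne g_4$. Let $\delta=\sum x^{4-i}\delta_i(y,z)$ be invisible. By Lemma~\ref{lem:same}, it is enough to prove that $\delta_0=\delta_1=\delta_2=0$. By~\eqref{e:pencil},
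\begin{gather}
12\delta_0q_4-3\delta_1q_3+2\delta_2q_2=0,\label{e:top1}\\
dK_q(\delta)|_{u=0}=\delta_0(72q_2q_4-27q_3^2)+3q_2(3\delta_1q_3-2\delta_2q_2)\equiv0\bmod q_2^2.\label{e:top2}
\end{gather}
In particular, $q_2$ divides $\delta_0q_3^2$, and $\delta_2$ vanishes as soon as $\delta_0$ and $\delta_1$ do. For the cusp, $q_2=y^2$ and $q_3=z^3$, so $\delta_0=0$ and then $\delta_1=0$. For the node, write $\delta_1=d_1y+d_2z$, and let $e$ and $c$ be the coefficients of $x^2z^2$ and $xz^3$ in $\delta$.

Suppose that $\beta\ne0$. Then $\delta_0=0$, and~\eqref{e:top1} gives $d_2=0$ and $2e=3\beta d_1$. By~\eqref{e:top1} and~\eqref{e:top2}, $u$ divides $dK_q(\delta)$. The local ideal of $\fl(C)$ at $[0,1,0]$ does not contain $u$. Therefore the coefficient of $uv^5$ in $dK_q(\delta)$ is zero. This coefficient is $27\beta^2d_1-9\beta e=\frac{27}2\beta^2d_1$, so $d_1=0$.

Suppose that $\alpha=\beta=0\ne g_4$. The coefficient of $z^4$ in~\eqref{e:top1} gives $\delta_0=0$. By the table in Lemma~\ref{lem:mult}, no sextic in $I(q)$ involves $uv^5$ or $uv^4w$. The coefficient of $uv^5$ in $dK_q(\delta)$ is $54g_4d_2$, so $d_2=0$. The coefficient of $uv^4w$ is $18g_4d_1+9c$, while the coefficient of $uv^3$ in $\bil q\delta$ is $-12g_4d_1+3c$. Both vanish, so $d_1=0$.
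\end{proof}

\begin{Prop}\label{prop:inj}
Let $q$ be admissible, polystable and singular. Let $q'$ be admissible, with $H(q')=H(q)$ and $I(q')=I(q)$. After possibly changing the sign of $q'$, either $q'=q$ or the pair is~\eqref{e:special} in suitable coordinates.
\end{Prop}

\begin{proof}
Suppose first that $C$ is stable. All multiplicities in $\fl(C)$ are at most $8$, so $C'$ is also stable, by Lemma~\ref{lem:mult}. If $C$ is a union of four lines, then these have multiplicity $6$, so they are components of $C'$ and $q'=\pm q$. Otherwise it suffices to find a common singular point. Indeed, at such a point~\eqref{e:pencil} gives $q_2'=\pm q_2$, and Lemma~\ref{lem:same} applies.

If some line has multiplicity $3$ or $8$, then Lemma~\ref{lem:mult} provides a common singular point. If not, all singular points of $C$ are nodes, and we may write $q$ as in~\eqref{e:node} with $\alpha=\beta=0\ne g_4$. The line $y=0$ has multiplicity $4$, so it is tangent to $C'$ at a node $P'$. The only squares in the pencil spanned by $u^2$ and $w^2$ are these two forms. So $P'$ is either the node $[1,0,0]$ of $C$ or the point $[0,0,1]$.

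In the second case, $H(u,v,0)=u^2(S(g)u^2-3g_3v^2)$ has two distinct double roots, which are the tangents of $C'$ at $P'$. One of them is then the line $x=0$, so $g$ has a root of multiplicity at least $3$. The corresponding point of $C\colon x^2yz+g=0$ is singular and is not a node. This is a contradiction.

Now let $q$ be as in~\eqref{e:tac}. Both inflection lines have multiplicity $12$, so $C'$ is not stable. It therefore has a double point $P'$ which is neither a node nor an ordinary cusp, say with tangent $x=0$. The line $\Lambda_{P'}$ meets $H=0$ only at $[1,0,0]$. By~\eqref{e:Htac}, it is the line $w=0$, so $P'=[0,0,1]$. It follows that all monomials of $q'$ have weight $\ge0$ in the grading of Lemma~\ref{lem:tac}. By~\eqref{e:Htac}, the part of weight $0$ is $\pm q$, and we may take it to be $q$. If $q'\ne q$, the part of lowest weight of $q'-q$ is invisible at $q$. This contradicts Lemma~\ref{lem:tac}.
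\end{proof}

To deal with four lines, we need one computation with a triple point. Put $c=y^3+z^3$. Every binary quartic can be written uniquely as
\begin{equation}\label{e:g}
g=(v_0y+w_0z)c+a(y^4+4yz^3)+b(z^4+4y^3z)+3ey^2z^2.
\end{equation}

\begin{Lem}\label{lem:triple}
Let $g,g'$ be binary quartics over $k$ or over the dual numbers. If $H(xc+g')=H(xc+g)$ and $K(xc+g')\in I(xc+g)$, then the quantities
\[
v_0,\quad w_0,\quad a,\quad b,\quad ae,\quad be,\quad e^2,\quad 11e^3
\]
are the same for $g$ and $g'$.
\end{Lem}

\begin{proof}
Set $u=1$, $V=v-v_0$ and $W=w-w_0$. The restriction of $xc+g$ has coefficients $a-V$, $4b-W$, $3e$, $4a-V$, $b-W$. Hence $H=9(VW-4ab+e^2)$ and $K=27(N+eH)$, where
\[
N=V^3+W^3-9aV^2-9bW^2+12(2a^2-be)V+12(2b^2-ae)W+60abe-16a^3-16b^3-11e^3.
\]
The polynomial $H$ determines $v_0$, $w_0$ and $e^2-4ab$. The leading forms $VW$ and $V^3+W^3$ are coprime, so the elements of degree at most $2$ in $(H,N)$ are the constant multiples of $H$. The difference $N'-N$ is such an element and has no term $VW$. Thus $N'=N$.
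\end{proof}

\section{Degenerations of twins}\label{sec:deg}

Let $\Omega$ be an algebraic closure of $k((t))$, or of $\mathbb{Q}_p$ with $p\ge5$. In the second case we put $k=\overline{\mathbb{F}}_p$. Let $\sO$ be the valuation ring of $\Omega$. For a polynomial $\varphi$ over $\Omega$, let $\|\varphi\|$ be the largest absolute value of a coefficient; this norm is multiplicative. If $\varphi$ is integral, $\bar\varphi$ denotes its residue over $k$. If $\varphi\ne0$, its \emph{reduction} $r(\varphi)$ is the residue of $\varphi/\tau$, where $|\tau|=\|\varphi\|$. The reduction is non-zero and is well defined up to a scalar.

If $H,K$ are integral forms of degrees $4,6$, and $\bar H$ is non-zero and does not divide $\bar K$, then
\begin{equation}\label{e:norm}
\|\lambda K+QH\|=\max\{|\lambda|,\|Q\|\}.
\end{equation}
We apply this to $K(q')-K(q)=(\lambda-1)K(q)+QH(q)$, after dividing by a constant of absolute value $\|q'-q\|$. Since also $\bil{q+q'}{q'-q}=0$, we obtain the following.
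\begin{itemize}
\item[$(*)$] If $q\ne q'$ are integral and satisfy~\eqref{e:twin}, if $\bar q=\bar q'$, and if $H(\bar q)$ is non-zero and does not divide $K(\bar q)$, then $r(q'-q)$ is invisible at $\bar q$.
\end{itemize}

In characteristic $0$, the next lemma is a standard consequence of the specialization of conormal varieties. We give a proof that covers all our cases.

\begin{Lem}\label{lem:dual}
Let $q$ be a smooth quartic over $\Omega$ with $H(r(q))=0$. Then $r(\Delta(q))$ is a product of forms $\Lambda_P$, with $P$ singular on $r(q)=0$. In particular, it is a cone.
\end{Lem}

\begin{proof}
We work over a complete discretely valued subfield $E\subset\Omega$, which we enlarge when needed. Let $Y$ be a component of $r(\Delta(q))=0$. It is a divisor on the closure of the dual curve over the integers of $E$. So there is a discrete valuation of the function field $E(C)$, extending that of $E$, for which the tangent line at the generic point of $C$ reduces to the generic point of $Y$. Let $P$ be the reduction of the generic point of $C$.

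If $P$ is constant, then $Y=\Lambda_P$. Moreover $P$ is singular, since otherwise the tangent line would have constant reduction.

Suppose that $P$ is not constant. By (P2), it lies on a line component, say $x=0$. Set $z=1$. The valuation restricts to the Gauss valuation on $E(y)$, whose ring is preserved by $d/dy$. The extension $E(C)/E(y)$ has degree at most $4$, so it is tame, and after enlarging $E$ it is unramified. Hence $d/dy$ preserves the valuation ring of $E(C)$ and its maximal ideal. Since $x$ reduces to $0$, so does $dx/dy$. The tangent line thus reduces to the constant line $x=0$, a contradiction.

Finally, the singular points of $r(q)=0$ are collinear, by (P2).
\end{proof}

\begin{Lem}\label{lem:conic}
Let $q$ be a smooth quartic over $\Omega$ whose reduction is a double smooth conic, and let $\bar\Gamma$ be an equation of the dual conic. Then $\bar\Gamma$ divides the reduction of every non-zero sextic in $I(q)$, and it divides $r(\Delta(q))$ exactly twice.
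\end{Lem}

\begin{proof}
Normalize $q$ so that $\|q\|=1$. By Hensel's lemma, $q=c^2+\varepsilon g$ with $c,g$ integral, $0<|\varepsilon|<1$ and $\bar c\nmid\bar g$. Let $\Gamma$ be the discriminant of the restriction of $c$ to a variable line, let $R$ be the resultant of the restrictions of $c$ and $g$, and put $G=\bil{c^2}g$. Then
\[
H(q)=\Gamma^2+\varepsilon G+O(\varepsilon^2),\qquad K(q)=-2\Gamma^3-3\varepsilon\Gamma G+O(\varepsilon^2),\qquad\Delta(q)=432\varepsilon^2\Gamma^2R+O(\varepsilon^3).
\]
By covariance, it is enough to check these formulas when the restriction of $c$ is $yz$. The form $\bar R$ is a product of the $\Lambda_P$ with $\bar c(P)=\bar g(P)=0$, which proves the second assertion.

At the line tangent to $\bar c=0$ at $P$, the value of $\bar G$ is a non-zero multiple of $\bar g(P)$. Thus $\bar\Gamma\nmid\bar G$. Consider $(K(q)+2\Gamma H(q))/\varepsilon$ and the six products of $H(q)$ with quadratic monomials. They form a basis of the sextics in $I(q)$, and their residues are linearly independent and divisible by $\bar\Gamma$. The first assertion follows.
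\end{proof}

\begin{Prop}\label{prop:conic}
A smooth quartic over $\Omega$ whose reduction is a double smooth conic has no twin.
\end{Prop}

\begin{proof}
Let $\|q\|=1$, let $q'$ be a twin of $q$, and write $K,K'$ for $K(q),K(q')$. We have
\[
\Delta(q')=\Delta(q)+(K-K')(K+K').
\]
We claim that $\bar\Gamma$ divides $r(\Delta(q'))$. If the two summands have different norms, this follows from Lemma~\ref{lem:conic}. Otherwise both norms are less than $1$. One of $K\pm K'$ then has norm less than $1$, and the other has residue $-4\bar\Gamma^3$. As $\bar\Gamma^3\nmid r(\Delta(q))$, the reductions of the summands cannot cancel. This proves the claim.

By Lemma~\ref{lem:dual}, $H(r(q'))\ne0$. So $\|q'\|=1$ and $H(\bar q')=\bar\Gamma^2$. In particular, $\bar q'$ has no point of multiplicity at least $3$. It is not admissible, since $\bar\Gamma$ divides $\bar K'$. Hence it is a double smooth conic with dual $\bar\Gamma$, and after a change of sign $\bar q'=\bar q$. But then $\bil{\bar q}{r(q'-q)}=0$, contrary to Lemma~\ref{lem:tac}.
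\end{proof}

\begin{Prop}\label{prop:frame}
Let $H,K$ be integral forms of degrees $4,6$. Suppose that $\bar H,\bar K$ are coprime and that $\bar H$ is not a cone. Let $q'$ be a smooth quartic over $\Omega$ with
\[
H(q')=H,\qquad K(q')=\lambda K+QH,\qquad|\lambda|\le1.
\]
Then $\|q'\|=|\lambda|=1$, and $\bar q'$ is admissible with $I(\bar q')=(\bar H,\bar K)$.
\end{Prop}

\begin{proof}
Clearly $\|q'\|\ge1$. Suppose that $\|q'\|>1$. Then $H(r(q'))=0$, so $r(\Delta(q'))$ is a cone by Lemma~\ref{lem:dual}. Put $K'=K(q')$. In each of the following cases we show that $\bar H$ is a cone, which is a contradiction.

\emph{Case 1: $\|Q\|>1$.} Then $r(\Delta(q'))=r(Q)^2\bar H^2$, and $\bar H$ is a factor of a cone.

\emph{Case 2: $\|Q\|\le1$ and $4\bar H^3\ne\bar K'^2$.} We may assume that $4\bar H^3-\bar K'^2$ does not involve $u$. Then $\bar H,\bar K'$ are coprime in $k(v,w)[u]$, and $6\bar H^2\partial_u\bar H=\bar K'\partial_u\bar K'$. If $\bar H$ had degree $n>0$ in $u$, then $\partial_u\bar K'$ would be non-zero, divisible by $\bar H^2$, and of degree less than $3n/2$. This is impossible, so $n=0$.

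\emph{Case 3: $\|Q\|\le1$ and $4\bar H^3=\bar K'^2$.} Then $\bar H=\gamma^2$ and $\bar K'=2\gamma^3$ for a quadratic form $\gamma$. It follows that $\bar\lambda=0$ and $\bar Q=2\gamma$. Put $\Gamma=Q/2$ and $G=H-\Gamma^2$, so that $\|G\|<1$ and
\[
\Delta(q')=4H(HG-\lambda\Gamma K)-\lambda^2K^2.
\]
Divide by a constant of absolute value $\max\{\|G\|,|\lambda|\}$. The residue is $4\gamma^3(\gamma G_1-\lambda_1\bar K)$, with $(G_1,\lambda_1)\ne(0,0)$. It is non-zero, since $\gamma\nmid\bar K$. Thus $\gamma$ is a factor of a cone.

We conclude that $\|q'\|=1$, and $Q$ is integral by~\eqref{e:norm}. Since $K\in I(q')$ and $\bar H,\bar K$ are coprime, Lemma~\ref{lem:conic} shows that $\bar q'$ is not a double smooth conic. By Lemma~\ref{lem:divides}, $\bar H$ does not divide $\bar K'$. Hence $\bar\lambda\ne0$. The inflection scheme of $\bar q'$ is then defined by $(\bar H,\bar K)$, so it is finite and $\bar q'$ is admissible.
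\end{proof}

It remains to examine the two exceptions of Section~\ref{sec:sing}.

\begin{Prop}\label{prop:special}
No pair of twins over $\Omega$ has integral equations with residues~\eqref{e:special}.
\end{Prop}

\begin{proof}
Let $q,q'$ be such equations. In~\eqref{e:twin}, $\lambda$ and $Q$ are integral, $\bar\lambda=-1$, and $\bar Q(0,v,w)=4vw$ by~\eqref{e:pencil}. The forms $x\partial_y\bar q$, $x\partial_z\bar q$, $y\partial_x\bar q$, $z\partial_x\bar q$ have independent coefficients at $x^3z$, $x^3y$, $xy^2z$, $xyz^2$. By Hensel's lemma, we may therefore choose coordinates in which these four monomials do not occur in $q$.

We claim that $q$ and $q'$ are now even in $x$. Otherwise, divide their odd parts by a common constant so that the residues $\delta,\delta'$ exist and are not both zero. We have $\delta=x(\alpha y^3+\beta z^3)$ for some $\alpha,\beta\in k$. The part of~\eqref{e:twin} that is odd in $u$ gives
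\[
\bil{\bar q}\delta=\bil{\bar q'}{\delta'},\qquad dK_{\bar q'}(\delta')\equiv-dK_{\bar q}(\delta)+\bar Q\bil{\bar q}\delta\bmod H(\bar q).
\]
Compare the coefficients of $uv^5$ and $uw^5$ in the congruence. As in the proof of Proposition~\ref{prop:invis}, on the left they are $-54$ times the coefficients of $x^3z$ and $x^3y$ in $\delta'$, and on the right they vanish. So $\delta'$ is linear in $x$. The cubic terms in $v,w$ of the first equation now give $\delta'=\delta$, as in Lemma~\ref{lem:same}. Its linear terms give $-12(\alpha v+\beta w)=12(\alpha v+\beta w)$. Hence $\delta=\delta'=0$, which proves the claim.

Write $q=bx^4+x^2q_2+g$ and $q'=b'x^4+x^2q_2'+g'$. Smoothness gives $b\ne0$. By~\eqref{e:pencil},
\[
q_2^2+12bg=q_2'^2+12b'g',
\]
and $q_2'(P)^3=\lambda q_2(P)^3$ at every zero $P\in\Omega^2$ of this form. Choose such a $P$ of norm $1$. Its residue is a zero of $yz$, so $g(P)$ and $g'(P)$ are units. Hence $|b|=|q_2(P)|^2=|q_2'(P)|^2=|b'|$. Since $\|q_2+q_2'\|=1$, we deduce that $\|q_2'-q_2\|\le|b|<|q_2(P)|$. Therefore $\bar\lambda=1$, a contradiction.
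\end{proof}

\begin{Prop}\label{prop:lines}
Let $q,q'$ be integral equations of twins over $\Omega$. Suppose that $\bar q=\bar q'$ defines four lines in general position. Then $k$ has characteristic $11$, and the twins are projectively equivalent to the Ciani pair.
\end{Prop}

\begin{proof}
The form $\delta=r(q'-q)$ satisfies $\bil{\bar q}\delta=0$, so it is not a multiple of $\bar q$. Let $\ell$ be any of the four lines on which $\delta$ does not vanish identically. Choose coordinates in which $\ell$ is $x=0$ and $\bar q\equiv xc$ modulo $x^2$, with $c=y^3+z^3$. By Hensel's lemma, after adding to $x$ a small linear form in $y,z$, the form $q(0,y,z)$ has $v_0=w_0=0$ in~\eqref{e:g}. Choose $\tau$ with $|\tau|=\max\{\|q(0,y,z)\|,\|q'(0,y,z)\|\}$, so that $0<|\tau|<1$. We \emph{magnify along $\ell$}, passing to the forms
\[
\tau^{-1}q(\tau x,y,z),\qquad\tau^{-1}q'(\tau x,y,z).
\]
They satisfy~\eqref{e:twin}, for a suitable $Q$. Their residues are $xc+g$ and $xc+g'$ with $(g,g')\ne(0,0)$, and the reduction of their difference is $\delta(0,y,z)$.

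Suppose that $g=g'$. Then $(a,b,e)\ne(0,0,0)$ in~\eqref{e:g}, and $\delta(0,y,z)$ is invisible at $xc+g$ by $(*)$. Lemma~\ref{lem:triple} over the dual numbers gives $\delta(0,y,z)=0$, which is false. So $g\ne g'$. By~\eqref{e:norm} and Lemma~\ref{lem:triple}, the characteristic of $k$ is $11$ and
\begin{equation}\label{e:opp}
g=-g'=3ey^2z^2,\qquad e\ne0,\qquad|\tau|=\|q'-q\|.
\end{equation}
In particular, $\delta$ vanishes at none of the three nodes on $\ell$. Hence~\eqref{e:opp} holds for all four lines.

Choose coordinates in which the four lifted lines used above are $x\pm y\pm z=0$, and let $\Pi$ be the product of their equations. Let $\mathfrak{G}$ be the group of permutations and sign changes of the variables; its order is invertible in $\sO$. The invariant quartics are spanned by $\Pi$ and $\kappa=(x^2+y^2+z^2)^2$. On each line, $\kappa$ vanishes at the fixed points of the cyclic permutation of the nodes, so it restricts to a multiple of the form called $y^2z^2$ in~\eqref{e:opp}. Thus the residue of $q/\tau$ on each line is a multiple of $\kappa$, and the four multiples agree, as one sees at the nodes. The same holds for $q'$. It follows that the non-invariant components $n,n'$ of $q,q'$ have norm less than $|\tau|$.

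Let $\mathscr{N}$ be a $\mathfrak{G}$-stable complement to $\mathfrak{sl}_3\cdot\Pi$ in the non-invariant part of $\sO[x,y,z]_4$. By Hensel's lemma, after a change of coordinates at distance less than $|\tau|$ from the identity, we have $n\in\mathscr{N}$. We show that $n=n'=0$. Example~\ref{exa:ciani} then completes the proof.

Suppose not. Choose $\rho$ with $|\rho|=\max\{\|n\|,\|n'\|\}$, and $\sigma\in\mathfrak{G}$ such that $(\sigma q-q,\sigma q'-q')/\rho$ has non-zero residue $(\eta,\eta')$. Neither $\eta$ nor $\eta'$ has an invariant component, and $\eta\in\mathscr{N}\otimes k$. Magnify both pairs $(q,q')$ and $(\sigma q,\sigma q')$ along one of the lines $\ell$. Subtract the two instances of~\eqref{e:twin}, divide by $\rho/\tau$ and take residues. We find that the forms
\[
g+\iota\eta|_\ell,\qquad-g+\iota\eta'|_\ell\qquad(\iota^2=0)
\]
satisfy the hypothesis of Lemma~\ref{lem:triple}. Their coefficients $e$ differ by a unit, so $a=b=0$ for both. Hence $\eta/\kappa$ is constant on the three nodes of $\ell$, and therefore on all six nodes. The quartics through the six nodes form the space $k\Pi+\mathfrak{sl}_3\cdot\Pi$, of dimension $9$. As $\eta\in\mathscr{N}\otimes k$, we get $\eta=0$. Lemma~\ref{lem:triple} now gives $\eta'|_\ell=0$ for all four lines. So $\eta'$ is a multiple of $\Pi$, and $\eta'=0$. This contradicts the choice of $\sigma$.
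\end{proof}

\section{The reconstruction of all but finitely many smooth quartics}\label{sec:main}

By semistable reduction in geometric invariant theory \cite{MFK,S}, every smooth quartic over $\Omega$ has, in suitable coordinates, an integral equation with polystable residue. We call such an equation a \emph{polystable model}.

\begin{Thm}\label{thm:good}
Let $C,C'$ be twins over $\Omega$ that are not projectively equivalent to the Ciani pair. Then every polystable model of $C$ has smooth residue.
\end{Thm}

\begin{proof}
Let $q$ be a polystable model of $C$ with $\bar q$ singular, and let $q'$ be as in~\eqref{e:twin}. By Proposition~\ref{prop:conic}, $\bar q$ is admissible. By Lemma~\ref{lem:notcone}, $H(\bar q)$ is not a cone.

Suppose that $|\lambda|\le1$. By Proposition~\ref{prop:frame}, $q'$ is integral and $\bar q'$ is admissible, with $I(\bar q')=I(\bar q)$. By Propositions~\ref{prop:inj} and~\ref{prop:special}, we may assume that $\bar q'=\bar q$. By $(*)$ and Proposition~\ref{prop:invis}, $\bar q$ defines four lines in general position. This contradicts Proposition~\ref{prop:lines}.

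So $|\lambda|>1$. Pass to coordinates in which $C'$ has a polystable model. Let $C_0'$ be its special fibre, which is admissible by Proposition~\ref{prop:conic}. Apply Proposition~\ref{prop:frame} with the twins exchanged. Since $|\lambda^{-1}|<1$, the quartic contravariant of $C_0'$ must be a cone. By Lemma~\ref{lem:notcone}, $C_0'$ is smooth. By Lemma~\ref{lem:cone}, the cone consists of four distinct lines and its vertex is not in $\fl(C_0')$. Each of these lines contains $6$ points of $\fl(C_0')$, counted with multiplicity.

By the elementary divisor theorem, after integral changes of coordinates in both models, a line with coordinates $[u,v,w]$ in the model of $C'$ has coordinates $[u,s_1v,s_2w]$ in the model of $C$, where $1\ge|s_1|\ge|s_2|$. In either model, the $24$ common inflection lines specialize to the inflection cycle of the special fibre. There are four cases.
\begin{itemize}
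\item If $|s_2|=1$, then all multiplicities in the inflection scheme of $\bar q$ are at most $2$.
\item If $|s_1|<1$, then all points of $\fl(C_0')$ with $u\ne0$ contribute to the point $[1,0,0]$ in the model of $C$. By (P4), this point has multiplicity at least $16$.
\item If $|s_1|=1>|s_2|$ and $[0,0,1]$ is not the vertex, then the cone has degree at least $3$ in $w$. Hence $w^3$ divides $H(\bar q)$, which is thus a cone.
\item If $|s_1|=1>|s_2|$ and $[0,0,1]$ is the vertex, then the inflection scheme of $\bar q$ consists of four points of multiplicity $6$ on $w=0$.
\end{itemize}
The first three cases contradict Lemma~\ref{lem:notcone}. In the last case, Lemmas~\ref{lem:mult} and~\ref{lem:tac} show that $\bar q$ defines four concurrent lines, so it is not admissible.
\end{proof}

\begin{Thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic coprime with $6$. The map $\F$ is unramified at every smooth quartic. Moreover, there is a finite set of projective equivalence classes with the following property. If $C$ is a smooth plane quartic outside these classes, and $D$ is any plane quartic admitting $\fl(C)$ as a configuration of inflection lines, then $D=C$.
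\end{Thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:unram}.

Let $M$ be the projective quotient of the space of semistable quartics by $SL_3$. Smooth quartics are stable, so distinct classes of smooth quartics give distinct points of $M$. The pairs of twins form a locally closed subset $Z$ of $\mathbb{P}^{14}_k\times\mathbb{P}^{14}_k$, and the first projection induces a morphism $Z\to M$. Suppose that its image is infinite. The closure of the image has positive dimension, so it meets the zero locus of the discriminant, which is ample. Hence there is a point $(C,C')$ of $Z$, over an algebraic closure $\Omega$ of $k((t))$, whose image in $M$ specializes to a zero of the discriminant. A polystable model of $C$ then has singular residue. The pair is not equivalent to the Ciani pair, since the latter is defined over $k$. This contradicts Theorem~\ref{thm:good}. So only finitely many classes of quartics have a twin.

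We add to these the class of $x^4+y^4+yz^3$. Let $C$ be outside the resulting set. It remains to exclude that $D$ is singular. In that case, by (P5), $D$ contains a triple line $\ell$. By the definition of a configuration, there is a smooth quartic $q'$ over $\Omega$ with reduction $D$, whose inflection scheme specializes to $\fl(C)$. The two schemes are complete intersections of the same type, so their ideals have the same dimension in each degree. Hence $I(q')$ has integral generators $H,K$ whose residues generate the ideal of $\fl(C)$. After rescaling $q'$, we have $H(q')=H$ and $K(q')=\lambda K+QH$.

By Lemma~\ref{lem:cone}, $\bar H$ is not a cone. As $D$ is not admissible, Proposition~\ref{prop:frame} gives $|\lambda|>1$. Thus $r(\Delta(q'))$ is the square of
\[
r(K(q'))=\lambda_1\bar K+Q_1\bar H.
\]
By Lemma~\ref{lem:dual}, this sextic is a cone with vertex $\ell$. Since $\bar H$ is not a cone, $\lambda_1\ne0$. By (P5), $\bar H$ is singular at $\ell$, and it follows that $\bar K(\ell)=0$. So $\ell$ is an inflection line of $C$ at which $\bar H$ is singular. This contradicts (P3).
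\end{proof}

We can now discard the scheme structure.

\begin{Cor}\label{cor:cycle}
With finitely many exceptions up to projective equivalence, a smooth plane quartic $C$ is determined among smooth plane quartics
\begin{enumerate}
\item by the set of its inflection lines, if $C$ has at most $2$ hyperinflection lines;
\item by its inflection lines and their multiplicities, if $C$ has at most $7$ hyperinflection lines or if $k$ has characteristic $0$.
\end{enumerate}
\end{Cor}

\begin{proof}
In characteristic $0$, a smooth quartic with at least $8$ hyperinflection lines is determined among smooth quartics by its inflection lines and their multiplicities. This is the main result of \cite{PT2}. So let $C$ have $h\le7$ hyperinflection lines, and let $C'$ be a smooth quartic with the same $24-h$ inflection lines. By Theorem~\ref{thm:main}, it suffices to prove in each case that $\fl(C)=\fl(C')$.

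Write $H(q)=GF$ and $H(q')=GF'$, with $F,F'$ coprime of degree $n$. The points of $\fl(C)$ on $F=0$ have total multiplicity $6n$. By (P3), they are not on $G=0$, so they lie on $F'=0$ and there are at most $n^2$ of them. If $n>0$, then $6n\le2n^2$. So $n\in\{3,4\}$ and $h\ge6n-n^2\ge8$, a contradiction.

Therefore $\fl(C)$ and $\fl(C')$ are linearly equivalent divisors, supported on the smooth locus of one reduced plane quartic $X$. If the multiplicities agree, the divisors are equal. In general, removing their common support leaves linearly equivalent effective divisors $B,B'$ of degree $h$. If $h\le2$, then $B$ imposes independent conditions on $\omega_X=\sO_X(1)$. The Riemann--Roch theorem gives $h^0(X,\sO_X(B))=1$, so $B=B'$.
\end{proof}

\begin{Cor}\label{cor:arith}
Every complex quartic with a twin is projectively equivalent to a curve over $\overline{\mathbb{Q}}$. Unless it is equivalent to a member of the Ciani pair, it has potentially good reduction as a plane quartic at every prime not dividing $6$.
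\end{Cor}

\begin{proof}
The corresponding points of the moduli space form a finite set stable under ${\rm Aut}(\mathbb{C})$, so they are algebraic. A quartic over $\overline{\mathbb{Q}}$ with a complex twin also has a twin over $\overline{\mathbb{Q}}$. Apply Theorem~\ref{thm:good} to each embedding of $\overline{\mathbb{Q}}$ in $\overline{\mathbb{Q}}_p$ with $p\ge5$.
\end{proof}

\begin{thebibliography}{MFK}

\bibitem[CS]{CS} L.~Caporaso and E.~Sernesi, \emph{Recovering plane curves from their bitangents}, J. Algebraic Geom. \textbf{12} (2003), 225--244.

\bibitem[L]{L} D.~Lehavi, \emph{Any smooth plane quartic can be reconstructed from its bitangents}, arXiv:math/0111017.

\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[PT1]{PT1} M.~Pacini and D.~Testa, \emph{Recovering plane curves of low degree from their inflection lines and inflection points}, arXiv:1110.3082.

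\bibitem[PT2]{PT2} M.~Pacini and D.~Testa, \emph{Plane quartics with at least 8 hyperinflection points}, arXiv:1301.1865.

\bibitem[PT3]{PT3} M.~Pacini and D.~Testa, \emph{Reconstructing general plane quartics from their inflection lines}, arXiv:1711.05776.

\bibitem[PT4]{PT4} M.~Pacini and D.~Testa, \emph{On a question of Dolgachev}, arXiv:1806.02113.

\bibitem[S]{S} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\end{thebibliography}

\end{document}
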